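\documentclass[twocolumn,pra]{revtex4}
\usepackage{amsfonts,amsmath}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\re}{\mathrm{Re}}
\begin{document}

\title{Threshold Law and Nonclassical Bunching in a Single Atom EIT-Kerr System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Light from a driven cavity containing one four-level atom is known from simulations to switch abruptly from antibunching to bunching. We solve this problem in the limit of strong atom--cavity coupling $g$, with error bounds, for the untruncated master equation including spontaneous emission and detunings. Equal-time correlations of all orders are obtained in closed form at the switch, which occurs at driving strength $\Omega_c/\sqrt2$, where $\Omega_c$ is the control Rabi frequency. As a function of photon number the switch becomes a true threshold, and the peak bunching grows as $(g/\Omega_c)^2$. The bunching is caused by squeezing of the two dark states rather than by a cascade through excited dressed states. We also prove that the light is nonclassical throughout the switch and beyond the peak, where classical inequalities are violated by factors that diverge with $g$.
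\end{abstract}

\maketitle

\section{Introduction}

A single atom in a cavity can make the transmission of one photon depend on the presence of another. The simplest example is photon blockade~\cite{Tian,Imamoglu,Birnbaum}, which turns laser light into a stream of single photons. Since the blockade must fail if the laser is strong enough, it is natural to ask where it fails and what kind of light takes its place.

A particularly strong blockade is predicted for a four-level atom in which electromagnetically induced transparency (EIT) produces a Kerr nonlinearity~\cite{Schmidt,Rebic99,Werner}. At weak and moderate driving this system behaves as a two-level emitter, formed by its ground state and a dark polariton~\cite{Polariton,Rebic04}. For stronger driving, Rebi\'c, Parkins and Tan~\cite{RPT} found numerically that antibunching gives way to strong bunching while the photon number hardly changes. They attributed this to interference which empties the second excitation manifold and favours a two-photon cascade from the third. Their six-state model, also solved numerically, reproduced the peak of $g^{(2)}(0)$ to about a factor of two. They found violations of a classical inequality near the switch, but these disappeared before the peak was reached.

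The switch has since been seen in simulations at weaker coupling~\cite{Bajcsy}, and the control of photon statistics by cavity EIT has been studied in several related schemes~\cite{Souza,Tang}. To our knowledge it has no analytical theory. The usual tool is an expansion in the driving field~\cite{CBR,Zubizarreta}, recently developed systematically, with quantum jumps, by Abd-Rabbou and Qiao~\cite{AbdRabbou}. That expansion is of no help here, because the dark polariton saturates long before the switch occurs.

The closest analytical results at finite driving concern the resonantly driven two-level atom. Alsing, Guo and Carmichael~\cite{Alsing} showed that its state of zero quasienergy is squeezed. Curtis \textit{et al.}~\cite{Curtis} used a rate equation between the dressed states to describe the breakdown of blockade~\cite{Carmichael15} at driving strength $g/2$. The link between squeezing and photon correlations in that system is well established~\cite{Carmichael85,Ourjoumtsev}. However, the two-level atom has no dark polariton, and so lacks the saturated, antibunched regime from which the switch starts.

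In this article we show that the switch results from a competition between the saturated fluorescence of the polariton and squeezing of the kind found in Ref.~\cite{Alsing}. We determine its position, shape and height, prove that it becomes infinitely sharp, and prove that the light remains nonclassical through the peak. We make no secular approximation and do not truncate the Fock space.

Section II defines the model and Section III states the results. They are proved in three steps: Section IV finds the form of the steady state, Section V the ground state populations, and Section VI the photon number. Section VII treats nonclassicality. Technical estimates are given in the Appendices.

\section{Model}

\subsection{Hamiltonian}

We use the model of Ref.~\cite{RPT} with equal couplings $g_1=g_2=g$, as in the simulations reported there. The cavity mode $a$ couples the transitions $1\leftrightarrow2$ and $3\leftrightarrow4$, and the control field couples $2\leftrightarrow3$. Let $\sigma_{ij}=|i\rangle\langle j|$, $\sigma=\sigma_{12}+\sigma_{34}$ and $\hbar=1$. For driving strength $\E\geq0$,
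\begin{align}
H={}&\delta\sigma_{22}+\Delta\sigma_{44}+ig(a^\dagger\sigma-\sigma^\dagger a)\nonumber\\
&+i\Omega_c(\sigma_{23}-\sigma_{32})+i\E(a-a^\dagger).
\end{align}
We write $H=gh$ and $h=h_0+v$, where
\begin{equation}
h_0=i(a^\dagger\sigma-\sigma^\dagger a),\quad h_0^2=N\equiv a^\dagger a+\sigma^\dagger\sigma .
\end{equation}
Let $P_k$ project on $N=k$. Note that $N$ counts level 3 as unexcited. In the notation $|\text{photons},\text{atom}\rangle$, the range of $P_0$ is spanned by $|0,1\rangle$ and $|0,3\rangle$.

\subsection{Damping: Master Equation}

The collapse operators are $C_1=\sqrt{\gamma_1}\sigma_{12}$, $C_2=\sqrt{\gamma_2}\sigma_{32}$, $C_3=\sqrt{\gamma_3}\sigma_{34}$ and $C_4=\sqrt\kappa\,a$. Each lowers $N$ by one. With $\Gamma=\gamma_1+\gamma_2$,
\begin{subequations}
\label{master}
\begin{align}
\dot\rho&=K\rho+\rho K^\dagger+2\sum_jC_j\rho C_j^\dagger,\\
K&=-iH-R,\\
R&=\sum_jC_j^\dagger C_j=\kappa a^\dagger a+\Gamma\sigma_{22}+\gamma_3\sigma_{44}.
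\end{align}
\end{subequations}
We assume $\Omega_c>0$ and $\mu\equiv\min(\kappa,\Gamma,\gamma_3)>0$, so that $R\geq\mu N$. A steady state exists, and all its moments are finite (Appendix~\ref{app:exist}). From now on $\rho$ is any steady state; uniqueness is not needed.

\section{Photon Statistics at Strong Coupling}

We hold $\kappa$, $\gamma_j$, $\delta$, $\Delta$ and $\Omega_c$ fixed and define
\begin{equation}
\eps=\frac{\Omega_c}{g},\quad\eta=\frac{\E}{g},\quad\lambda=\eps+\eta,\quad\vartheta=\eps+\eta^2 .
\end{equation}
The symbol $O(f)$ means a quantity of norm at most $cf$ for all $g$ and $\E$ with $\lambda\leq\lambda_0$. The positive constants $c$ and $\lambda_0$ may depend on the fixed parameters and on the order of the moment considered, but not on $g$ or $\E$. In particular, $\E/\kappa$ may be arbitrarily large. We often use $1/g=O(\eps)$ and $\lambda^2/2\leq\vartheta\leq\lambda$.

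Let $G_k=\langle a^{\dagger k}a^k\rangle$ and $n=G_1$. Our main result is that, for every $m\geq1$,
\begin{subequations}
\label{main}
\begin{align}
n&=\eps^2p+b\eta^4+O(\lambda\vartheta^2),\label{mainn}\\
\sqrt{G_{2m}}&=(2m-1)!!\,\eta^{2m}+O(\lambda^{2m+1}),\label{maineven}\\
G_{2m+1}&=[(2m+1)!!]^2\eta^{4m}\eps^2p+O(\lambda^{4m+3}),\label{mainodd}
\end{align}
\end{subequations}
where
\begin{align}
p&=\frac{\eta^2}{2\eta^2+\eta_s^2},\qquad\eta_s=\frac{\kappa\Omega_c}{g^2},\label{p}\\
b&=2+\frac{\gamma_2}{2}\left(\frac1{\kappa+\gamma_3}-\frac1{\kappa+\Gamma}\right).
\end{align}
We always have $b>3/2$, and $b=2$ if the two excited levels have equal widths. Before proving Eqs.~(\ref{main}) we draw three consequences.

\subsection{Position and Shape of the Switch}

Put $x=\E/\Omega_c$ and fix any $x_0>0$. For $x\geq x_0$ we have $\lambda=O(\eta)$ and $p=1/2+O(\eps^2)$. The errors in $n$ and $G_2$ are then relative errors of order $\lambda$, and
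\begin{equation}
\label{g2}
g^{(2)}(0)=\frac{4\E^4}{\left(\Omega_c^2+2b\,\E^4/g^2\right)^2}\,\bigl[1+O(\lambda)\bigr].
\end{equation}
If $g\to\infty$ at fixed $x$, the correlations $g^{(k)}(0)=G_k/n^k$ tend to
\begin{subequations}
\begin{align}
g^{(2m)}(0)&\to[(2m-1)!!]^2(4x^4)^m,\\
g^{(2m+1)}(0)&\to[(2m+1)!!]^2(4x^4)^m .
\end{align}
\end{subequations}
These limits contain no decay rate or detuning. In particular $g^{(2)}(0)\to4x^4$, which crosses unity at $\E=\Omega_c/\sqrt2$.

For weaker driving, $\kappa\Omega_c/g\leq\E\leq\Omega_c$, we have $p\geq1/3$, and Eqs.~(\ref{main}) give
\begin{equation}
\label{low}
\sqrt{g^{(2)}(0)}=x^2/p+O(\eps).
\end{equation}

\subsection{Height of the Peak}

The leading term of Eq.~(\ref{g2}) is $f=\eta^4/(\eps^2/2+b\eta^4)^2$. It is largest at $b\eta^4=\eps^2/2$, and $\eta f=O(\eps^{-3/2})$ for all $\eta$. Hence the largest value of $g^{(2)}(0)$ in the range $\E\geq\kappa\Omega_c/g$, $\lambda\leq\lambda_0$, and its asymptotic position, are
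\begin{subequations}
\label{peak}
\begin{align}
g^{(2)}_{\max}&=\frac{g^2}{2b\,\Omega_c^2}\bigl[1+O(\sqrt\eps)\bigr],\\
\E_{\max}&\simeq(2b)^{-1/4}\sqrt{g\Omega_c}.
\end{align}
\end{subequations}
This accounts for the observation~\cite{RPT} that the bunching increases with $g/\Omega_c$, and shows that the increase is unbounded.

\subsection{Threshold in the Photon Number}

Define $n_c=\Omega_c^2/2g^2$. Let $g\to\infty$, and vary $\E$ within $\lambda\leq\lambda_0$ so that $n/n_c\to\nu$, with $0<\nu<\infty$. Then
\begin{equation}
\label{kink}
\frac{\langle a^{\dagger2}a^2\rangle}{n_c}\to
\begin{cases}
0,&\nu\leq1,\\
(\nu-1)/b,&\nu\geq1,
\end{cases}
\end{equation}
and the normalized correlation function obeys
\begin{equation}
\label{jump}
g^{(2)}(0)=
\begin{cases}
O(\Omega_c^2/g^2),&\nu<1,\\[1mm]
\dfrac{2g^2}{\Omega_c^2}\left[\dfrac{\nu-1}{b\nu^2}+o(1)\right],&\nu>1.
\end{cases}
\end{equation}
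In the limit, $g^{(2)}(0)$ therefore jumps from zero to infinity at $n=n_c$.

To prove this, note that $n=O(\eps^2)$ and Eq.~(\ref{mainn}) force $\eta^4=O(\eps^2)$, provided $\lambda_0$ is small. Thus $\lambda=O(\sqrt\eps)$, and
\[
\frac n{n_c}=2p+\frac{b\eta^4}{n_c}+o(1),\qquad\frac{G_2}{n_c}=\frac{\eta^4}{n_c}+o(1).
\]
Take any subsequence on which $\eta^4/n_c\to\ell$. If $\ell>0$, then $p\to1/2$ and $\nu=1+b\ell$. If $\ell=0$, then $\nu\leq1$. This gives Eq.~(\ref{kink}) and the second line of Eq.~(\ref{jump}). If $\nu<1$, then $p$ stays away from $1/2$, so $\eta=O(\eta_s)=O(\eps^2)$. Equation~(\ref{maineven}) then gives $G_2=O(\eps^6)$, which proves the first line.

\section{Density Matrix in the Dressed Basis}

We write $\rho=\Psi\Psi^\dagger$ with $\Psi=\rho^{1/2}$, and treat $\Psi$ as a vector. Operators act on it from the left, and the scalar product is $(A,B)=\mathrm{Tr}\,A^\dagger B$. Thus $\langle X\rangle=(\Psi,X\Psi)$ and $G_k=\|a^k\Psi\|^2$. For Hermitian $X$, stationarity reads
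\begin{equation}
\label{stat}
\re(X\Psi,K\Psi)+\sum_j(C_j\Psi,XC_j\Psi)=0 .
\end{equation}

\subsection{Dressed States}

Let $\Pi_k$ be the spectral projector of $h^2$ on $[k-\frac12,k+\frac12)$, and let $\Pi_{>k}=\sum_{l>k}\Pi_l$. These projectors commute with the full Hamiltonian, driving included. Appendix~\ref{app:overlap} shows that, in operator norm,
\begin{subequations}
\label{overlap}
\begin{align}
\|\Pi_kP_i\|&\leq(c\lambda)^{|k-i|}\quad\text{for all }i,\\
\|\Pi_{>k}P_i\|&\leq(c\lambda)^{k+1-i}\quad\text{for }i\leq k.
\end{align}
\end{subequations}
Inserting $1=\sum_iP_i$, we find that $\Pi_k$ times any fixed polynomial in $a,a^\dagger$ is $O(1)$, and that replacing $\Pi_k$ by $P_k$ in such a product costs $O(\lambda)$. In the same way,
\begin{subequations}
\label{select}
\begin{align}
\Pi_kR\Pi_l&=O(\lambda^{|k-l|}),\quad\Pi_kR\Pi_{>k}=O(\lambda),\\
\Pi_kC_j\Pi_l&=O(\lambda^{|k+1-l|}),\\
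h\Pi_0&=\Pi_0h\Pi_0=O(\lambda^2).\label{hsmall}
\end{align}
\end{subequations}
The last line uses $P_0hP_0=0$ and $P_1hP_0=O(\lambda)$. The range of $\Pi_0$ is spanned by the two Stark-split states of Ref.~\cite{Polariton}, which we call the dark states.

Appendix~\ref{app:tail} shows that the steady state does not spread up the ladder: for $k\geq0$ and $m\geq1$,
\begin{equation}
\label{tail}
\|(N+1)^{m/2}\,\Pi_{>k}\Psi\|=O(\lambda^{k+1}).
\end{equation}
By Eq.~(\ref{overlap}), the same bound holds with $\sum_{i>k}P_i$ in place of $\Pi_{>k}$.

\subsection{Excited State Populations}

Equation~(\ref{tail}) gives $\Pi_k\Psi=O(\lambda^k)$. We now gain one further power,
\begin{equation}
\label{gain}
\Pi_k\Psi=O(\lambda^{k+1}),\qquad k\geq1,
\end{equation}
by induction on $k$. To remove the coupling of $\Pi_0$ to $\Pi_k$ by damping, define
\begin{equation}
B=\frac ig\,h^{-1}\Pi_kR\Pi_0,\quad T=\Pi_k-B,\quad\xi=T\Psi,
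\end{equation}
where $h$ is inverted on the range of $\Pi_k$. Then $B=O(\eps\lambda^k)$, and direct multiplication gives
\[
TK=-ighT-\Pi_kR(1-\Pi_0)+B(igh+R).
\]
Hence $TK\Psi=-igh\xi-\Pi_kR\xi+r$, with
\begin{align}
r={}&B(igh+R)\Psi-\Pi_kR\,(B+\Pi_{>k})\Psi\nonumber\\
&-\sum_{0<l<k}\Pi_kR\,\Pi_l\Psi .
\end{align}
By Eqs.~(\ref{select}) and (\ref{tail}), the first line is $O(\eps\lambda^k+\lambda^{k+2})=O(\vartheta\lambda^k)$. The second line is absent for $k=1$, and is otherwise $O(\lambda^{k+1})$ by the induction hypothesis.

Let $Y$ be a Hermitian operator on the range of $\Pi_k$. Equation~(\ref{stat}) with $X=T^\dagger YT$ becomes the exact balance equation
\begin{align}
\re(Y\xi,R\xi)={}&\frac g2(\xi,i[h,Y]\xi)+\re(Y\xi,r)\nonumber\\
&+\sum_j(TC_j\Psi,YTC_j\Psi).\label{balance}
\end{align}
Equations~(\ref{select}) and (\ref{tail}) give $TC_j\Psi=O(\lambda^{k+1})$. For $Y=\Pi_k$ the commutator vanishes, and the left side is at least $\mu\|\xi\|^2/2$ for small $\lambda$. Thus $\|\xi\|^2=O(\lambda^{k+1}\|\xi\|+\lambda^{2k+2})$, so $\xi=O(\lambda^{k+1})$. Since $\Pi_k\Psi=\xi+B\Psi$, Eq.~(\ref{gain}) follows.

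\subsection{Squeezing of the Dark States}

Put $u=\Pi_0\Psi$ and $\Phi=P_0\Psi$. Equations~(\ref{overlap}), (\ref{tail}) and (\ref{gain}) give
\begin{equation}
\label{psiu}
\Psi-u=O(\lambda^2),\qquad P_k(\Psi-u)=O(\lambda^{k+1}).
\end{equation}
The vector $hu$ lies in the range of $\Pi_0$ and is $O(\lambda^2)$, so $P_khu=O(\lambda^{k+2})$. The part of $v$ which conserves $N$ is $O(\eps)$. The part which lowers $N$ contributes $O(\lambda^{k+2})$ to $P_khu$. The part which raises $N$ is $v_+=-i\eta a^\dagger+i\eps\sigma_{23}$. Therefore
\begin{equation}
\label{rec}
h_0P_ku+v_+P_{k-1}u=O(\vartheta\lambda^k),\qquad k\geq1 .
\end{equation}

With the right side set to zero, this recursion is solved by the power series
\begin{equation}
\label{Xi}
\Xi=e^{-\eta^2a^{\dagger2}/2}(1+\eta\sigma^\dagger)(1+\eps a^\dagger\sigma_{13})\Phi .
\end{equation}
To check this, write $F=e^{-\eta^2a^{\dagger2}/2}$ and $\Theta=F(1+\eps a^\dagger\sigma_{13})\Phi$. Using $aF=F(a-\eta^2a^\dagger)$ and $\sigma^\dagger\sigma_{13}=\sigma_{23}$, the four terms of $-i(h_0+v_+)\Xi$ are
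\begin{align*}
a^\dagger\sigma\,\Xi&=\eta a^\dagger\Theta,\\
-\sigma^\dagger a\,\Xi&=\eta^2\sigma^\dagger a^\dagger\Theta-\eps\sigma_{23}F\Phi,\\
-\eta a^\dagger\Xi&=-\eta a^\dagger\Theta-\eta^2\sigma^\dagger a^\dagger\Theta,\\
\eps\sigma_{23}\Xi&=\eps\sigma_{23}F\Phi,
\end{align*}
and they sum to zero. Now $P_0u=P_0\Xi+O(\vartheta)$, and $h_0$ is invertible for $N\geq1$. Induction in Eq.~(\ref{rec}) therefore gives
\begin{equation}
\label{uXi}
P_ku=P_k\Xi+O(\vartheta\lambda^k).
\end{equation}

The operator $a^k$ annihilates states with $N<k$, and states with $N>k$ contribute $O(\lambda^{k+1})$ to $a^k\Psi$. Hence $a^k\Psi=a^kP_k\Xi+O(\lambda^{k+1})$. Expanding the exponential, we obtain for $m\geq0$
\begin{subequations}
\label{amp}
\begin{align}
a^{2m}\Psi={}&(2m-1)!!\,(-\eta^2)^m\Phi+O(\lambda^{2m+1}),\\
a^{2m+1}\Psi={}&(2m+1)!!\,(-\eta^2)^m\eps\,\sigma_{13}\Phi\nonumber\\
&+O(\lambda^{2m+2}).
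\end{align}
\end{subequations}
Since $\|\Phi\|^2=1+O(\lambda^2)$, this proves Eq.~(\ref{maineven}).

Equations~(\ref{psiu}) and (\ref{Xi}) also identify the origin of the bunching. To leading order, all photon pairs come from the components $|2,1\rangle$ and $|2,3\rangle$ which the driving mixes into the dark states. Excited eigenstates of $H$ do not contribute to $G_2$ at this order.

\section{Effective Two-Level Dynamics}

Let $\rho_0=\Phi\Phi^\dagger=P_0\rho P_0$. We denote its populations by $p_1$ and $p_3$, and put $q=\re\,\mathrm{Tr}(\sigma_{13}\rho_0)$. The operators $\sigma_{33}+\sigma_{44}$ and $\sigma_{13}+\sigma_{24}$ commute with $h_0$ and with the cavity driving. Their steady state equations therefore contain neither $g$ nor $\E$:
\begin{subequations}
\label{exact}
\begin{align}
\Omega_c\,\re\langle\sigma_{32}\rangle&=\gamma_2\langle\sigma_{22}\rangle,\\
\Omega_c\langle\sigma_{34}-\sigma_{12}\rangle&=[\Gamma+\gamma_3+i(\Delta-\delta)]\langle\sigma_{24}\rangle .
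\end{align}
\end{subequations}
Both right sides are $O(\|\sigma\Psi\|^2)=O(\eta^2+\lambda^4)$, because $\sigma\Psi=\eta\Phi+O(\lambda^2)$.

To evaluate the left sides, divide $P_1\dot\rho P_0=0$ by $g$. We have $P_0K\Psi/g=O(\lambda^2)$ and $P_kC_j\Psi=O(\lambda^{k+1})$, so the second and third terms of the master equation contribute $O(\lambda^3)$. Thus $g^{-1}P_1K\Psi\Phi^\dagger=O(\lambda^3)$. We multiply this by $a$ and use
\[
g^{-1}aP_1K\Psi=\sigma P_1\Psi-\eta\Phi-\frac\kappa g\,aP_1\Psi+O(\lambda^3),
\]
together with $aP_1\Psi=\eps\sigma_{13}\Phi+O(\lambda^2)$. The result is
\begin{equation}
\sigma P_1\rho P_0=(\eta+\eta_s\sigma_{13})\rho_0+O(\lambda^3).
\end{equation}
Its traces with $\sigma_{31}$, $\sigma_{33}$ and $\sigma_{11}$ give $\langle\sigma_{32}\rangle$, $\langle\sigma_{34}\rangle$ and $\langle\sigma_{12}\rangle$, since higher values of $N$ add only $O(\lambda^3)$. Equations~(\ref{exact}) become
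\begin{subequations}
\label{bloch}
\begin{align}
\eta q+\eta_sp_3&=O(\eta^2+\lambda^3),\label{bloch1}\\
\eta(p_3-p_1)-\eta_sq&=O(\eta^2+\lambda^3).
\end{align}
\end{subequations}
As $\eta_s$ is proportional to $\eps^2$, the errors are $O(\lambda(\eta+\eta_s))$. Eliminating $q$ and using $p_1+p_3=1+O(\lambda^2)$ gives
\begin{equation}
\label{p3}
p_3=p+O(\lambda).
\end{equation}
This is the saturation law of the two-level model of Ref.~\cite{Polariton}, here shown to hold uniformly up to driving strengths proportional to $g$. Since $\|\sigma_{13}\Phi\|^2=p_3$, Eq.~(\ref{mainodd}) follows from Eq.~(\ref{amp}).

\section{Intensity of the Scattered Light}

Equation~(\ref{amp}) does not determine the term $b\eta^4$ in $n$, which fixes the peak and the slope above threshold. Quantum jumps into the first excited dressed states contribute at this order. We therefore return to Eq.~(\ref{balance}) with $k=1$, where $\xi=O(\lambda^2)$ and $r=O(\lambda\vartheta)$.

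We first find the jump amplitudes. Equation~(\ref{uXi}) gives
\[
(1-P_0)u=\left(\eta\sigma^\dagger+\eps a^\dagger\sigma_{13}-\tfrac12\eta^2a^{\dagger2}\right)\Phi+O(\lambda\vartheta),
\]
and by Eq.~(\ref{overlap}) the error keeps its order when $C_j$ is applied. From $hP_0=v_+P_0$ we also have
\[
\Pi_1P_0=h^{-1}\Pi_1v_+P_0=-\eta\sigma^\dagger P_0+O(\vartheta).
\]
Finally, $TC_j\Psi=\Pi_1C_ju+O(\lambda^3)$ by Eqs.~(\ref{select})--(\ref{gain}). Up to errors $O(\lambda\vartheta)$, these three relations give
\begin{align}
Ta\Psi&=-\eta^2a^\dagger\Phi,&T\sigma_{12}\Psi&=-\eta^2\sigma_{21}\Phi,\nonumber\\
T\sigma_{32}\Psi&=-\eta^2\sigma_{41}\Phi,&T\sigma_{34}\Psi&=-\eta^2\sigma_{43}\Phi .
\end{align}

Let $S$ be either $S_1=\sigma_{11}+\sigma_{22}$ or $S_3=\sigma_{33}+\sigma_{44}$, and take $Y=\Pi_1S\Pi_1$. Only the control field contributes to $[h,S]$, and it changes $N$ by one. Hence $g[h,Y]=O(\lambda)$, and Eq.~(\ref{balance}) yields
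\begin{subequations}
\label{rates}
\begin{align}
(\xi,S_1R\xi)&=\eta^4(\kappa+\gamma_1)p_1+O(\lambda^3\vartheta),\\
(\xi,S_3R\xi)&=\eta^4[(\kappa+\gamma_3)p_3+\gamma_2p_1]+O(\lambda^3\vartheta).
\end{align}
\end{subequations}

Next let $Z=S(a^\dagger a-\sigma^\dagger\sigma)P_1$, which anticommutes with $h_0$, and take $Y=\frac i2\Pi_1Zh_0\Pi_1$. Then $i[h,Y]=Z+O(\lambda)$. All terms of Eq.~(\ref{balance}) other than the commutator are $O(\lambda^4)$, so $(\xi,Z\xi)=O(\lambda^5)$. The excitation is thus shared equally by atom and field. Up to $O(\lambda^5)$, the left sides of Eqs.~(\ref{rates}) equal $(\kappa+\Gamma)\|aS_1\xi\|^2$ and $(\kappa+\gamma_3)\|aS_3\xi\|^2$. Adding the two contributions,
\begin{equation}
\label{axi}
\|a\xi\|^2=\eta^4\left[1+2(b-2)p_1\right]+O(\lambda^3\vartheta).
\end{equation}

Since $aB\Psi=O(\eps\lambda)$ and $a\Pi_{>1}\Psi=O(\lambda^3)$, the total field is
\begin{equation}
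\label{field}
a\Psi=\eps\sigma_{13}\Phi-\eta^2a^\dagger\Phi+a\xi+O(\lambda\vartheta).
\end{equation}
The three terms describe polariton fluorescence, squeezed light, and light emitted after a jump. Each is $O(\vartheta)$, and it remains to show that they do not interfere. The first two are orthogonal. The product of the last two is $O(\lambda^5)$, because $P_2\xi=O(\lambda^3)$.

The product of the first and third is $\eps\,\mathrm{Tr}(\sigma_{31}a\,\xi\Phi^\dagger)$. Here $\xi\Phi^\dagger=\varrho+O(\lambda\vartheta)$, with $\varrho=\Pi_1\rho\Pi_0$. The damping terms in $\Pi_1\dot\rho\,\Pi_0=0$ are $O(\lambda)$, so $h\varrho-\varrho h=O(\eps\lambda)$. On the range of $\Pi_1$ we have $|h|\geq1/\sqrt2$, while $h\Pi_0=O(\lambda^2)$. It follows that $\varrho=O(\eps\lambda)$, and the product is $O(\lambda\vartheta^2)$.

Squaring Eq.~(\ref{field}) now gives
\begin{equation}
n=\eps^2p_3+\eta^4[2+2(b-2)p_1]+O(\lambda\vartheta^2).
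\end{equation}
By Eqs.~(\ref{p}) and (\ref{p3}), $\eta^4(p_1-\frac12)=O(\lambda^5)$. This proves Eq.~(\ref{mainn}) and completes the proof of Eqs.~(\ref{main}).

Equations~(\ref{rates}) also bear on the explanation proposed in Ref.~\cite{RPT}. As $\eps\to0$, the inner second-manifold states of that work are spanned by $|1,3\rangle$ and $|0,4\rangle$. For $x\geq x_0$ the excited population on these states is $\|S_3\xi\|^2\simeq\eta^4[1+\gamma_2/(\kappa+\gamma_3)]$. This is of the same order as that of the outer first-manifold states, so no cancellation occurs in our regime. We note that a cutoff at $M$ photons gives $h_0$ two spurious zero modes, $|M,2\rangle$ and $|M,4\rangle$. These could account for the two empty near-resonant states reported in Ref.~\cite{RPT}, but we have not checked this against their data.

\section{Nonclassical Character of the Bunching}

A field is classical if its normally ordered moments are those of a random complex amplitude $\alpha$. Such a field obeys the standard inequalities~\cite{Shchukin}
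\begin{equation}
\label{classical}
n^2\leq G_2,\quad|\langle a^\dagger a^3\rangle|\leq G_2,\quad|\langle a^2\rangle|\leq n .
\end{equation}
The first says that $|\alpha|^2$ has nonnegative variance, and the others follow from the triangle inequality. All three are unaffected by attenuation, so they apply equally to the transmitted light.

Equations~(\ref{amp}) and (\ref{p3}) give
\begin{subequations}
\begin{align}
\langle a^2\rangle&=-\eta^2+O(\lambda^3),\\
\langle a^\dagger a^3\rangle&=-3\eta^2\eps^2p+O(\lambda^5).
\end{align}
\end{subequations}
Combining these with Eqs.~(\ref{main}) and (\ref{low}), we find
\begin{subequations}
\begin{align}
G_2/n^2&\leq\tfrac9{16}+O(\lambda),&\kappa/g&\leq x\leq\tfrac12,\\
|\langle a^\dagger a^3\rangle|/G_2&\geq\tfrac32-O(\lambda),&\tfrac12&\leq x\leq1,\\
|\langle a^2\rangle|/n&\geq2-O(\lambda),&1&\leq x .
\end{align}
\end{subequations}
Indeed, the second ratio is $3/(2x^2)+O(\lambda)$, and the third is $[1+O(\lambda)]/[1/(2x^2)+b\eta^2]$. For small $\lambda_0$, the light is therefore nonclassical at \emph{every} driving strength with $\E\geq\kappa\Omega_c/g$ and $\lambda\leq\lambda_0$. This includes the point where $g^{(2)}(0)=1$, the peak, and the decline beyond it.

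Bunching and quadrature squeezing in fact begin together. For $x\geq x_0$, Eq.~(\ref{bloch1}) gives $q=O(\lambda)$, so $\re\langle a\rangle=\eps q+O(\lambda^2)=O(\lambda^2)$. The normally ordered variance of $Q=a+a^\dagger$ is then
\begin{align}
\langle:\!(\Delta Q)^2\!:\rangle&=\eps^2-2\eta^2+O(\lambda^3)\nonumber\\
&=2n\Bigl[1-\sqrt{g^{(2)}(0)}\Bigr]+O(\lambda^3).
\end{align}
The squeezing term in the decomposition of $g^{(2)}(0)$ used in Refs.~\cite{Carmichael85,RPT} is weighted by $|\langle a\rangle|^2$. It can therefore vanish even though the light is squeezed.

At the peak the violations are unbounded. For $x\geq x_0$ we have $|\langle a^2\rangle|/n=\sqrt{g^{(2)}(0)}\,[1+O(\lambda)]$, which reaches $g/(\sqrt{2b}\,\Omega_c)$ asymptotically. The effect can also be seen by photon counting alone. The Cauchy--Schwarz inequality requires $nG_3\geq G_2^2$ for a classical field. Equation~(\ref{amp}) gives $G_3=O(\eta^4\eps^2+\eta^8)=O(nG_2)$, and so
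\begin{equation}
\frac{nG_3}{G_2^2}=O\!\left(\frac1{g^{(2)}(0)}\right).
\end{equation}
At the peak, this inequality is violated by a factor of order at least $(g/\Omega_c)^2$.

\section{Conclusion}

We have obtained the equal-time photon statistics of the single atom EIT-Kerr system at strong coupling, from saturated blockade to beyond the bunching peak. The dark polariton supplies a fixed photon number $n_c=\Omega_c^2/2g^2$, while squeezing supplies a pair correlation $(\E/g)^4$. Their competition produces the switch at $\E=\Omega_c/\sqrt2$, the threshold law~(\ref{kink}) and the peak~(\ref{peak}). All of these occur at $\E/g\to0$, so the threshold is distinct from the breakdown of blockade at $\E=g/2$~\cite{Carmichael15,Curtis}. The light is nonclassical throughout.

The results are asymptotic, and we have not evaluated the constants in the error bounds. The parameters $g=6\kappa$, $\Omega_c=2\kappa$ of Ref.~\cite{RPT} give $\lambda\approx0.6$ near the peak, where only qualitative agreement can be expected. Equation~(\ref{peak}) places that peak at $\E\approx2.4\kappa$, against about $1.75\kappa$ in their simulation. Unequal couplings and correlations at nonzero delay remain to be treated.

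\appendix

\section{Existence of the Steady State}
\label{app:exist}

By a steady state we mean a density operator for which all matrix elements of $\dot\rho$ in the bare basis vanish. Let $y_k=\|P_k\Psi\|$. In the equation for $\sum_{i\leq k}\langle P_i\rangle$, damping contributes $2\langle RP_{k+1}\rangle\geq2\mu(k+1)y_{k+1}^2$. The Hamiltonian contributes at most $2(\E\sqrt{k+1}+\Omega_c)y_ky_{k+1}$ in modulus. The two must cancel, so
\begin{equation}
y_k\leq\frac{[(\E+\Omega_c)/\mu]^k}{\sqrt{k!}} .
\end{equation}
All moments are therefore finite. By absolute convergence, Eq.~(\ref{stat}) holds for every Hermitian $X$ with polynomially bounded matrix elements. In view of Eq.~(\ref{overlap}), this covers all operators used here.

The model restricted to $N\leq M$ is finite dimensional, so it has a steady state, and that state obeys the same bound. As $M\to\infty$, a subsequence converges element by element. The bound ensures that the limit has unit trace, and the limit is a steady state of the full model.

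\section{Estimates for the Dressed States}

\subsection{Overlap with the Bare States}
\label{app:overlap}

For any vector $w$ we have $\|vw\|\leq c\lambda\|(N+1)^{1/2}w\|$. Since $h_0^2=N$, the operator $h$ is self-adjoint for small $\lambda$ by the Kato--Rellich theorem. To obtain Eq.~(\ref{overlap}) we iterate a standard argument for perturbed spectral subspaces~\cite{Davis}.

Let $\Pi$ be $\Pi_k$ or $\Pi_{>k}$, and put $t_i=\|\Pi P_i\|\leq1$ and $t_{-1}=0$. Split $P_i$ into projectors $P_i^\pm$ on which $h_0=\pm\sqrt i$. Then
\begin{equation}
(h\mp\sqrt i)\,\Pi P_i^\pm=\Pi vP_i^\pm .
\end{equation}
Suppose that $i\neq k$ if $\Pi=\Pi_k$, or that $i\leq k$ if $\Pi=\Pi_{>k}$. On the range of $\Pi$ we then have $|h\mp\sqrt i|\geq c_k\sqrt{i+1}$, with $c_k>0$ independent of $i$. Since $v$ changes $N$ by at most one,
\[
t_i\leq c\lambda\max(t_{i-1},t_i,t_{i+1}).
\]
This inequality can be iterated $|k-i|$ times in the first case and $k+1-i$ times in the second, which proves Eq.~(\ref{overlap}).

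\subsection{Bound on the Higher Manifolds}
\label{app:tail}

We prove Eq.~(\ref{tail}) by induction on $k$. Put $\varphi=\Pi_{>k}\Psi$, $\chi=\Psi-\varphi$ and $z=\|(N+1)^{m/2}\varphi\|$.

Call a vector $w$ graded if $\|P_iw\|\leq c(c\lambda)^i$ for all $i$, with $c$ independent of $g$ and $\E$. The operators $h$, $R$ and $C_j$ preserve this property, because any term which raises $N$ carries a factor $O(\lambda)$. By Eq.~(\ref{overlap}), a graded vector satisfies $\Pi_{>k}w=O(\lambda^{k+1})$.

For $l\leq k$ we have $\Pi_l\Psi=O(\lambda^l)$. This is trivial for $l=0$ and otherwise follows from the induction hypothesis. Hence $\chi$ is graded, and $z$ is finite by Appendix~\ref{app:exist}.

Take $X=h^{2m}\Pi_{>k}$. This commutes with $H$, so the Hamiltonian drops out of Eq.~(\ref{stat}), leaving
\begin{align}
&\re(h^{2m}\varphi,R\varphi)-\sum_j(C_j\varphi,XC_j\varphi)\nonumber\\
&\quad=-\re(\varphi,XR\chi)+\sum_j(C_j\chi,XC_j\chi)\nonumber\\
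&\qquad+2\,\re\sum_j(C_j\varphi,XC_j\chi).\label{lyap}
\end{align}
The vectors $XR\chi$, $XC_j\chi$ and $\Pi_{>k}C_j\chi$ are all $O(\lambda^{k+1})$, and $C_j\varphi=O(z)$. The right side is therefore $O(\lambda^{k+1}z+\lambda^{2k+2})$.

Since $X\leq h^{2m}$, the left side is at least $(\varphi,\mathcal D(h^{2m})\varphi)$, where
\[
\mathcal D(A)=\tfrac12(RA+AR)-\sum_jC_j^\dagger AC_j .
\]
Each $C_j$ lowers $N$ by one, so
\[
\mathcal D(N^m)=R\,[N^m-(N-1)^m]\geq\mu N^m .
\]
The difference $h^{2m}-N^m$ is a polynomial of degree at most $2m$ in $a,a^\dagger$, whose coefficients are atomic matrices of size $O(\lambda)$. The map $\mathcal D$ does not raise the degree: its cavity part multiplies $a^{\dagger s}a^t$ by $\kappa(s+t)/2$, and its atomic part acts only on the coefficients. Thus
\[
(\varphi,\mathcal D(h^{2m})\varphi)\geq\mu(\varphi,N^m\varphi)-O(\lambda)z^2 .
\]
Finally, $(N+1)^m\leq2^mN^m+P_0$, and $\|P_0\varphi\|=O(\lambda z)$ by Eq.~(\ref{overlap}). For small $\lambda$ the left side of Eq.~(\ref{lyap}) is therefore at least $\mu z^2/2^{m+1}$. It follows that $z^2=O(\lambda^{k+1}z+\lambda^{2k+2})$, and hence $z=O(\lambda^{k+1})$.

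\end{document}
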